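\documentclass{article}
\usepackage{amsfonts,amssymb,amsmath,amsthm}
\numberwithin{equation}{section}
\newtheorem*{theorem}{Theorem}
\newtheorem{prop}{Proposition}
\theoremstyle{definition}
\newtheorem{rem}{Remark}
\newcommand{\C}{\mathbb C}
\newcommand{\PP}{\mathbb P}

\begin{document}

\title{B\"acklund transformations of the Veselova system and integrable systems on spheres of any dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A B\"acklund transformation of the nonholonomic Veselova system is known to produce two integrable systems on the two-dimensional sphere with quartic integrals. We extend them to the sphere $\mathbb S^m$ for every $m\ge2$, and add gyroscopic and potential terms depending on five parameters. The commuting integrals have degrees $2,4,\dots,2m$ in the momenta. We prove that they generate all polynomial integrals, even locally.
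\end{abstract}

\section{Introduction}

Natural Hamiltonian systems on spheres whose integrals have degree greater than two have been studied mostly in dimension two, see \cite{kiy01,ts22b} and the references there. One source of such systems is the method of hetero B\"acklund transformations. One applies an auto B\"acklund transformation to a known system and inserts the resulting canonical variables into new separation relations.

In \cite{ts17} Tsiganov applied this method to the nonholonomic Veselova system \cite{ves86}. He obtained two Hamiltonians on $T^*\mathbb S^2$,
\begin{equation}\label{old}
\hat H=(J,AJ)-(x,Ax)(J,J),\qquad \tilde H=(x,Ax)\hat H-2(x,AJ)^2,\qquad J=x\times p,
\end{equation}
each with an integral of fourth degree. Here $A$ is a symmetric matrix, and $\tilde H$ is the expansion of the determinant given in \cite{ts17}. That paper raises two problems: to add integrable potentials, and to find multidimensional analogues.

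In \cite{ts22} Tsiganov wrote the transformation in Cartesian variables for any dimension. On $\mathbb S^2$ he found several potentials and terms linear in the momenta, and checked that $\hat H$ has no additional integrals of degree at most three. To our knowledge, the examples with higher integrals obtained by this method \cite{ts17,ts22,ts22b} are all two-dimensional.

Our aim is to pass to arbitrary dimension and to determine all polynomial integrals.

\begin{theorem}
Let $m\ge2$, and let $\psi$ be a binary quartic with distinct roots. Let $H$ be the Hamiltonian \eqref{ham} on $T^*\mathbb S^m$, taken in one of the real forms of Section 2.2. It is quadratic in the momenta and depends on five more parameters. For all their values:
\begin{enumerate}
\item The system has independent commuting integrals $H_1=H,H_2,\dots,H_m$. They are real polynomials in $x$ and $p$, and $H_k$ has degree $2k$ in $p$.
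\item The kinetic energy is nondegenerate on an open dense subset of $\mathbb S^m$.
\item Any integral that is polynomial in $p$, with smooth coefficients on a connected open subset of $\mathbb S^m$, is a polynomial in $H_1,\dots,H_m$. Hence every complete set of polynomial integrals contains one of degree at least $2m$.
\item For $m=2$ the family contains both systems \eqref{old}, where $A$ has distinct eigenvalues (positive ones in the case of $\tilde H$).
\end{enumerate}
\end{theorem}

As in the case \eqref{old}, the kinetic energy takes both signs, so these are not Riemannian metrics on the whole sphere.

Our systems arise from the $BC_m$ Inozemtsev system \cite{ino89} by interchanging coordinates and momenta in its polynomial form. For the quantum Inozemtsev Hamiltonian such forms are known \cite{ggr01,tak02,sok15}, and Sokolov has pointed out that other realizations of $\mathfrak{gl}(n)$ turn polynomial forms into other integrable operators \cite{sok17}. Proposition \ref{p-int} below is a classical counterpart of a theorem of Takemura \cite{tak02}, and its proof adapts his argument about poles. What is new here is the family on the sphere, its identification with \eqref{old}, and statements 2 and 3.

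\subsection{Veselova system}

We realize $T^*\mathbb S^m$ as the set $(x,x)=1$, $(x,p)=0$ in $\mathbb R^{2m+2}$. After reduction and a change of time, the multidimensional Veselova system of Fedorov and Jovanovi\'c \cite{fj04} has the Hamiltonian $(p,Bp)$, where $B$ is a positive diagonal matrix. By \cite{ts22}, the map
\begin{equation}\label{bt}
\tilde x=\frac{B^{1/2}p}{\sqrt{(p,Bp)}},\qquad \tilde p=-\sqrt{(p,Bp)}\;B^{-1/2}x
\end{equation}
is canonical and preserves the form of this Hamiltonian. For $m=2$ it gives the transformation used in \cite{ts17}.

The separation variables in \cite{ts17} are the elliptic coordinates of the point $\tilde x$. We use instead the roots of a polynomial whose coefficients are linear in $\tilde x$, that is, proportional to linear functions of $p$.

\section{Hetero B\"acklund transformations and integrable systems on the sphere}

\subsection{Variables of separation}

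Let $\mathcal V$ be the space of complex polynomials in $w$ of degree at most $m$, with a basis $n_0,\dots,n_m$. Let $(x,q)$ be canonical coordinates on $\C^{2m+2}$. We regard $q$ as an element of $\mathcal V$ and $x$ as a linear functional on $\mathcal V$:
\[
U(w)=\sum_{k=0}^m q_kn_k(w)=u\prod_{i=1}^m(w-w_i),\qquad \Bigl\langle\sum f_kn_k\Bigr\rangle=\sum x_kf_k .
\]
Put
\[
\nu=\langle U\rangle=(x,q),\qquad v_i=\Bigl\langle\frac{U(w)}{w-w_i}\Bigr\rangle .
\]
Since $dU=U\,d\ln u-\sum_i U\,dw_i/(w-w_i)$, we have
\begin{equation}\label{liouv}
\sum q_k\,dx_k=d\nu-\nu\,d\ln u+\sum v_i\,dw_i .
\end{equation}
Thus $w_i,v_i$ are canonical variables commuting with $\nu$ and $u$.

We embed $T^*\mathbb S^m$ by
\begin{equation}\label{emb}
q=p+\nu x,\qquad \nu=\mathrm{const}.
\end{equation}
The form \eqref{liouv} restricts to $\sum p_k\,dx_k$. So $w_i,v_i$ are local canonical coordinates on $T^*\mathbb S^m$, complex in general. For $\nu=0$ the $w_i$ depend only on the point $\tilde x$ in \eqref{bt}.

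\subsection{Hamiltonians}

Fix polynomials $\psi=\sum_{k=0}^4\psi_kw^k$ and $\chi=\chi_0+\chi_1w+\chi_2w^2$. We assume that $\psi$ has four distinct roots on the Riemann sphere. Set
\[
\alpha_i=v_i,\qquad \beta_i=w_iv_i+\frac\nu2,\qquad \gamma_i=w_i^2v_i+\nu w_i,
\]
and
\begin{align}
h_i&=\psi_0\alpha_i^2+\psi_1\alpha_i\beta_i+\frac{\psi_2}{3}(2\beta_i^2+\alpha_i\gamma_i)+\psi_3\beta_i\gamma_i+\psi_4\gamma_i^2\nonumber\\
&=\psi(w_i)v_i^2+\frac\nu2\psi'(w_i)v_i+\frac{\nu^2}{12}\psi''(w_i).\label{hi}
\end{align}

\begin{prop}\label{p-pol}
A symmetric homogeneous polynomial of degree $d$ in the $m$ triples $(\alpha_i,\beta_i,\gamma_i)$ is a polynomial of bidegree $(d,d)$ in $(x,q)$. In particular,
\[
T=\sum_{i=1}^m h_i=\sum_{a,b=0}^m\Theta_{ab}\,x_ax_b,
\]
where the quadratic forms $\Theta_{ab}(q)$ are defined by
\begin{multline}\label{theta}
\sum\Theta_{ab}\,n_a(y)n_b(z)=\frac{\psi(y)U'(y)U(z)-\psi(z)U'(z)U(y)}{z-y}\\
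+\frac{\psi'(y)U'(y)U(z)+\psi'(z)U'(z)U(y)}4
+m\Bigl(\psi_4yz+\psi_3\frac{y+z}4+\frac{\psi_2}6\Bigr)U(y)U(z).
\end{multline}
\end{prop}

\begin{proof}
The expressions
\[
v_i=u\Bigl\langle\prod_{j\ne i}(w-w_j)\Bigr\rangle,\qquad \nu+w_iv_i=u\Bigl\langle w\prod_{j\ne i}(w-w_j)\Bigr\rangle
\]
do not contain $w_i$. So each of $\alpha_i,\beta_i,\gamma_i$ is $u$ times a polynomial that is linear in $x$ and has degree at most one in every $w_j$. A symmetric polynomial of degree at most $d$ in every $w_j$, multiplied by $u^d$, is a form of degree $d$ in the coefficients of $U$. This proves the first claim.

The functions $\alpha_i,\beta_i,\gamma_i$ are the values of $\langle\cdot\rangle$ on $U/(w-w_i)$ multiplied by $1$, $(w+w_i)/2$ and $ww_i$, respectively. Hence the left side of \eqref{theta} may be taken to be
\[
U(y)U(z)\sum_i\frac{\Psi(y,z,w_i,w_i)}{(y-w_i)(z-w_i)},
\]
where $\Psi$ is the symmetric multi-affine polarization of $\psi$. Expand each term in partial fractions in $w_i$, and use $\Psi(y,y,y,z)=\psi(y)+\frac14\psi'(y)(z-y)$. This gives \eqref{theta}.
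\end{proof}

The operators
\[
D_\chi f=\chi f'-\frac m2\chi'f,\qquad D_\psi f=\psi f''-\frac{m-1}2\psi'f'+\frac{m(m-1)}{12}\psi''f
\]
are multiples of the first and second transvectants, and they map $\mathcal V$ to itself. Our Hamiltonian is the restriction of
\begin{equation}\label{ham}
H=T+\langle D_\chi U+c\,D_\psi U\rangle
\end{equation}
to $T^*\mathbb S^m$ by \eqref{emb}. The five parameters are $\nu,c,\chi_0,\chi_1,\chi_2$. The kinetic energy does not depend on them. It is the first of the polynomials
\[
G_k=\sum_{i=1}^m\bigl(\psi(w_i)v_i^2\bigr)^k\Big|_{q=p},\qquad k=1,\dots,m,
\]
and we write $G=G_1$. The $G_k$ are power sums of $m$ independent functions, so they are independent.

The group $SL_2(\C)$ acts on $U,\psi,\chi$ as on binary forms of degrees $m,4,2$, and on $x$ contragrediently. The functions $H$ and $G_k$ are invariant. Indeed, transvectants are covariants. The invariance of $h_i$ under translations and dilations is clear from \eqref{hi}. Finally, $w\to-1/w$ sends $(\alpha_i,\beta_i,\gamma_i)$ to $(\gamma_i,-\beta_i,\alpha_i)$.

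It follows that, for real $\nu$ and $c$, the functions $H$ and $G_k$ are real in each of two cases:
\begin{itemize}
\item[(a)] $m$ is arbitrary, and $n_k,\psi,\chi$ have real coefficients; for instance, $n_k=w^k$.
\item[(b)] $m$ is even, and
\[
n_k(w)=(-1)^{m/2}w^m\overline{n_k(-1/\bar w)},\quad \psi(w)=w^4\overline{\psi(-1/\bar w)},\quad \chi(w)=w^2\overline{\chi(-1/\bar w)}.
\]
\end{itemize}

\subsection{Integrals of motion}

If $R\in\mathcal V$ has coefficient $R_m$ at $w^m$, Lagrange interpolation gives
\begin{equation}\label{lagr}
\langle R\rangle=\frac{R_m}{u}\,\nu+\sum_i\frac{R(w_i)}{U'(w_i)}\,v_i .
\end{equation}
In particular, $\langle D_\chi U\rangle=\sum_i(\chi_0\alpha_i+\chi_1\beta_i+\chi_2\gamma_i)$. Thus for $c=0$ the variables separate, and we may take
\[
H_k=\sum_{i=1}^m\bigl(h_i+\chi_0\alpha_i+\chi_1\beta_i+\chi_2\gamma_i\bigr)^k .
\]
These functions commute by \eqref{liouv} and are polynomials by Proposition \ref{p-pol}.

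For general $c$ we use the integrability of the Inozemtsev system. Let $E=\C/\Gamma$ be an elliptic curve with half-periods $\omega_0=0,\omega_1,\omega_2,\omega_3$. The group $W$ of permutations and sign changes acts on $E^m$. Its \emph{mirrors} are the hypersurfaces $t_i=\pm t_j$ and $t_i=\omega_l$. Let $\kappa_i$ be the momenta conjugate to $t_i$, and put
\[
L_1=\sum_i\kappa_i^2-2c^2\sum_{i<j}\bigl(\wp(t_i-t_j)+\wp(t_i+t_j)\bigr)-\sum_i\sum_{l=0}^3c_l^2\,\wp(t_i+\omega_l).
\]
By \cite{osh07} and \cite[Sections 3.2--3.3]{efmv11}, $L_1$ belongs to a family of commuting $W$-invariant functions $L_1,\dots,L_m$, regular off the mirrors. By construction, $L_k$ is a homogeneous polynomial of degree $2k$ in $\kappa_1,\dots,\kappa_m,c,c_0,\dots,c_3$, with elliptic coefficients. It equals $\sum_i\kappa_i^{2k}$ when the couplings vanish.

\begin{prop}\label{p-int}
For all complex values of the parameters there are commuting polynomials $H_1=H,H_2,\dots,H_m$ on $T^*\mathbb S^m$ such that $H_k$ has degree $2k$ in $p$ and leading part $G_k$.
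\end{prop}

\begin{proof}
By \eqref{lagr}, $H=\sum_i\bigl(\psi(w_i)v_i^2+b_iv_i\bigr)+V$, where $V$ does not depend on the $v_i$ and
\[
b_i=2c\,\psi(w_i)S_i+r(w_i),\quad S_i=\sum_{j\ne i}\frac1{w_i-w_j},\quad r=\chi+\mu\psi',\quad \mu=\frac{\nu-c(m-1)}2 .
\]
Use $SL_2(\C)$ to make $\psi=4(w-e_1)(w-e_2)(w-e_3)$ with $e_1+e_2+e_3=0$. Put $\sigma=\sum w_i$, and let $\simeq$ denote equality up to a function of the five parameters. Then
\[
V\simeq\nu\bigl(2\nu+\chi_2+2c(m-1)\bigr)\sigma .
\]
The form $\sum b_i\,dw_i/\psi(w_i)$ is closed, so the change of variables
\[
w_i=\wp(t_i),\qquad \kappa_i=\wp'(t_i)\Bigl(v_i+\frac{b_i}{2\psi(w_i)}\Bigr)
\]
is canonical. It gives $H=\sum\kappa_i^2-\sum b_i^2/4\psi(w_i)+V$.

Let $r_2=\chi_2+12\mu$ be the coefficient of $w^2$ in $r$. Partial fractions and the addition theorem for $\wp$ give
\begin{align*}
\sum_i\psi(w_i)S_i^2&=\sum_{i<j}\frac{\psi(w_i)+\psi(w_j)}{(w_i-w_j)^2}+4(m-1)(m-2)\sigma\\
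&=2\sum_{i<j}\bigl(\wp(t_i-t_j)+\wp(t_i+t_j)\bigr)+4(m-1)^2\sigma,\\
\sum_i r(w_i)S_i&\simeq(m-1)r_2\,\sigma,\\
\frac{r(w_i)^2}{4\psi(w_i)}&\simeq\frac{r_2^2}{16}\,w_i+\sum_{l=1}^3\frac{r(e_l)^2}{\psi'(e_l)^2}\,\wp(t_i+\omega_l).
\end{align*}
The total coefficient of $-\sigma$ in $H$ is therefore
\[
4c^2(m-1)^2+c(m-1)r_2+\frac{r_2^2}{16}-\nu\bigl(2\nu+\chi_2+2c(m-1)\bigr)=\Bigl(\mu-\frac{\chi_2}4\Bigr)^2 .
\]
Hence $H\simeq L_1$, with $c_0=\mu-\chi_2/4$ and $c_l=\mu+\chi(e_l)/\psi'(e_l)$ for $l=1,2,3$.

Now put $\nu=(x,q)$ and view $L_k$ as a function of $(x,q,c,\chi)$. By $W$-invariance it is rational. It can have poles only on five irreducible hypersurfaces: the one where $U$ has a multiple root, and the four where $U$ vanishes at a root of $\psi$.

A polar hypersurface of a rational integral of a polynomial vector field is invariant under the flow. But none of these five is invariant. Indeed, $\dot w_i=2\psi(w_i)v_i+b_i$, so
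\[
\frac d{d\tau}(w_1-w_2)^2\Big|_{w_1=w_2}=8c\,\psi(w_1),\qquad \dot w_1\big|_{w_1=e}=\chi(e)+\mu\psi'(e),
\]
where $e$ is a root of $\psi$. Neither expression vanishes identically. The root at infinity is covered by $SL_2$-invariance. Thus $L_k$ is a polynomial in $(x,q,c,\chi)$.

This polynomial is invariant under $(x,q)\to(sx,q/s)$, and it is homogeneous of degree $2k$ in $(x,c,\chi)$. So it is a sum of terms of bidegrees $(d,d)$ in $(x,q)$ with $d\le2k$, and the term with $d=2k$ does not contain $c$ or $\chi$. When $(x,q)=c=\chi=0$, all couplings vanish and $L_k=\sum\kappa_i^{2k}=G_k$. It remains to substitute \eqref{emb} and take $H_k=L_k$ for $k\ge2$.
\end{proof}

The $H_k$ are independent because their leading parts are. We show in Section 3.2 that they can be chosen real.

\subsection{Systems on the two-dimensional sphere}

Let $m=2$ and number the coordinates by $1,2,3$. Take
\[
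n(w)=\Bigl(\frac{1-w^2}2,\ \frac{\mathrm i(1+w^2)}2,\ w\Bigr),\qquad \psi=-2(n,An),\qquad \chi=\mathrm i\,(b,n),
\]
where $A$ is a real symmetric matrix and $b\in\mathbb R^3$. This is case (b). The curve $n(w)$ parametrizes the conic $(n,n)=0$, so $\psi$ has distinct roots exactly when $A$ has distinct eigenvalues. Neither $\psi$ nor $\hat H$ changes when a scalar matrix is added to $A$.

\begin{prop}\label{p-two}
For traceless $A$ the Hamiltonian \eqref{ham} is
\begin{equation}\label{ham2}
H=\hat H+2c\,(x,Ap)+(b,J)+\nu(2c-\nu)(x,Ax),
\end{equation}
and $G_2=\frac12\hat H^2-2(x,AJ)^2(J,J)$.

For positive $A$, the Hamiltonian $\tilde H$ is the kinetic energy $G$ for the basis $A^{-1/2}n(w)$ and the quartic $\psi=2\det A\,(n,A^{-1}n)$.
\end{prop}

\begin{proof}
Rotations of $\mathbb R^3$ act on $w$ by M\"obius transformations. So $T$ is an $SO(3)$-invariant of bidegree $(2,2)$, linear in $A$. It is therefore a combination of $(x,x)(q,Aq)$, $(x,Ax)(q,q)$ and $(x,q)(x,Aq)$.

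For $q=(1,0,0)$ we have $w_{1,2}=\pm1$ and $v_{1,2}=-\frac12(x_3\pm x_1\mp\mathrm ix_2)$. At $x=(0,0,1)$ this gives $h_{1,2}=\frac12(A_{22}-A_{33})\mp\mathrm iA_{23}$, which proves the formula for $G_2$. At $x=(1,0,0)$, with $A$ diagonal, it gives $T=-A_{11}$. These values fix the three coefficients:
\[
T=-(x,x)(q,Aq)-2(x,Ax)(q,q)+2(x,q)(x,Aq).
\]
In the same way, $\langle D_\psi U\rangle=2(x,Aq)$ and $\langle D_\chi U\rangle=(b,x\times q)$. On $T^*\mathbb S^2$ we have $\hat H=-(p,Ap)-2(x,Ax)(p,p)$, so the substitution \eqref{emb} gives \eqref{ham2}.

For any $A$, write $\hat H$ as the biquadratic form
\[
\hat H_A(x,p)=\operatorname{tr}A\,(x,x)(p,p)-(x,x)(p,Ap)-2(x,Ax)(p,p).
\]
The last claim is the identity $\tilde H=-\det A\;\hat H_{A^{-1}}(A^{1/2}x,A^{-1/2}p)$ on $T^*\mathbb S^2$. For $A=\operatorname{diag}(a_1,a_2,a_3)$ and $(x,p)=0$, both sides reduce to
\[
\sum_{i\ne j}a_i(a_k-a_i)x_i^2p_j^2+\sum_i(2a_ja_k-a_ia_j-a_ia_k)x_i^2p_i^2,
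\]
where $\{i,j,k\}=\{1,2,3\}$.
\end{proof}

\begin{rem}
Since $\nu$ may be complex, the coefficients of $(x,Ap)$ and $(x,Ax)$ in \eqref{ham2} can be any real numbers. The case $c=0$, $b=0$ is one of the potential systems of \cite{ts22}.
\end{rem}

\section{Polynomial integrals of the systems on the sphere}

We first study the geodesic Hamiltonian $G$ over $\C$. Let $\PP$ and $\PP^*$ be the projective spaces with homogeneous coordinates $q$ and $x$, and put
\[
Y=\{(x,q):\ x\ne0,\ q\ne0,\ (x,q)=0\}\big/\bigl((x,q)\sim(sx,q/s)\bigr).
\]
The manifold $Y$ is the complement of the zero section both in $T^*\PP^*$ and in $T^*\PP$. The sphere is a double cover of the real part of $\PP^*$. Let $\Sigma\subset\PP^*$ be the set of points at which the quadratic form $G$ on the cotangent space is degenerate.

\subsection{Kinetic energy}

\begin{prop}\label{p-nondeg}
The set $\Sigma$ is not all of $\PP^*$.
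\end{prop}

\begin{proof}
Suppose that $U$ has exactly $j$ distinct roots at which $\psi\ne0$. By $SL_2$-invariance we may assume that all roots of $U$ are finite. The polynomial $U$ and the quotients $U/(w-w_i)$, taken over distinct roots, are linearly independent. So $G=\sum\psi(w_i)v_i^2$ has rank $j$ on the fibre of $T^*\PP$ over $[U]$.

Such points $[U]$ form a set of dimension $j$. Hence the critical set of $G$ in $Y$ has dimension at most $j+(m-j)=m$.

Now suppose that $\Sigma=\PP^*$. In local coordinates on $\PP^*$ write $G=g(\eta,\eta)$. On an open set where $g$ has constant rank, its kernel is a bundle of total dimension at least $m+1$. For a section $\eta$ of this bundle, differentiating $g(\eta,\eta)=0$ and using $g\eta=0$ gives $(\partial g)(\eta,\eta)=0$. So the whole bundle consists of critical points of $G$, a contradiction.
\end{proof}

The real points are Zariski dense in $\PP^*$, so statement 2 of the Theorem follows.

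\begin{rem}
Take a real $U$ with simple roots such that $w_1$ and $w_2$ are exchanged by the real structure and $\psi(w_1)\ne0$. On the real plane $v_3=\dots=v_m=0$ we have $G=2\operatorname{Re}\psi(w_1)v_1^2$. Thus $G$ takes both signs.
\end{rem}

\subsection{Killing tensors}

A Killing tensor of rank $d$ is an integral of $G$ that is a homogeneous polynomial of degree $d$ on the fibres of $T^*\PP^*$.

For a nondegenerate metric, Killing tensors of rank $d$ are the parallel sections of a linear connection built from the metric and its derivatives \cite{gl19}. Off $\Sigma$ this connection is analytic. We use three standard consequences (see also \cite[Chapter II, Section 10]{kn}):
\begin{itemize}
\item smooth Killing tensors are analytic off $\Sigma$;
\item their germs at a point of $\PP^*\setminus\Sigma$ form a finite-dimensional space;
\item every such germ continues along every path in $\PP^*\setminus\Sigma$.
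\end{itemize}

Take $\psi$ in Weierstrass form, so that $w_i=\wp(t_i)$ identifies $\PP$ with $E^m/W$. Let $X=E^m\times_{\PP}Y$. This is the pull-back of $T^*\PP$ to $E^m$ with the zero section removed. It is a smooth manifold, and $X/W=Y$.

Pulling covectors back to $E^m$ defines a $W$-equivariant holomorphic map $\kappa:X\to\C^m$, with $\kappa_i=\wp'(t_i)v_i$. Off the mirrors, $(t,\kappa)$ are canonical coordinates on $X$. We have $G_k=\sum\kappa_i^{2k}$, and the flow of $G$ is
\begin{equation}\label{flow}
\dot t=2\kappa,\qquad \dot\kappa=0 .
\end{equation}

\begin{prop}\label{p-kappa}
Let $F$ be a holomorphic Killing tensor of rank $d$ over a ball $\Omega\subset\PP^*$. If $F$ is a function of $\kappa$ on some open subset of $X$, then $F$ is a polynomial in $G_1,\dots,G_m$.
\end{prop}

\begin{proof}
Let $X_\Omega$ be the part of $X$ over $\Omega$. Its fibre over $[x]$ is a $\C^*$-bundle over the preimage in $E^m$ of a hyperplane in $\PP$. This preimage is an ample divisor, so it is connected, because $m\ge2$ \cite[Corollary III.7.9]{har}. The map $X_\Omega/\C^*\to\Omega$ is proper, so $X_\Omega$ is connected. Therefore $dF\wedge d\kappa_1\wedge\dots\wedge d\kappa_m=0$ on all of $X_\Omega$.

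The map $\kappa$ is a submersion outside a set of codimension two. This is clear off the mirrors. Near a generic point of a mirror, choose linear coordinates $(s,t')$ in which the reflection is $s\to-s$. Then $(s^2,t')$ are coordinates on $\PP$. The covector $\eta\,d(s^2)+\kappa'dt'$ pulls back to $(2s\eta,\kappa')$, and this map is a submersion unless $s=\eta=0$.

By Hartogs' theorem, $dF=\sum F_j\,d\kappa_j$ with $F_j$ holomorphic on $X_\Omega$. The $F_j$ are again locally functions of $\kappa$, and they are homogeneous of degree $d-1$. Repeating the argument, we find that all derivatives of $F$ in $\kappa$ of order $d+1$ are holomorphic on $X_\Omega$ and homogeneous of degree $-1$.

Any such function is zero. Indeed, the elementary symmetric functions of its $W$-translates are holomorphic on $T^*\Omega$ minus the zero section, and they are homogeneous of negative degree. They extend to the zero section by Hartogs' theorem, so they vanish.

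Thus $F=f(\kappa)$ on $X_\Omega$ for a polynomial $f$. Since $F$ is $W$-invariant, so is $f$. Hence $f$ is a polynomial in the sums $\sum\kappa_i^{2k}$, $k\le m$.
\end{proof}

\begin{prop}\label{p-kill}
Every germ of a holomorphic Killing tensor at a point of $\PP^*\setminus\Sigma$ is a polynomial in $G_1,\dots,G_m$.
\end{prop}

\begin{proof}
Let $Z\subset E^m\times\C^m$ be the algebraic hypersurface formed by the mirrors and the closure of the set of points lying over $\Sigma$. Moving the base point slightly, we may assume that it lies under a point $(t^0,\kappa^0)\notin Z$ with $\kappa^0\ne0$. Let $\mathcal K$ be the space of germs of Killing tensors of rank $d$ at this base point.

\emph{Step 1: invariant components of $Z$.}
For $\kappa$ outside a countable union of proper subspaces, every orbit of \eqref{flow} is Zariski dense in $E^m$. So an irreducible component of $Z$ that is invariant under \eqref{flow} cannot project onto $\C^m$. It must have the form $E^m\times\{P(\kappa)=0\}$. Choose a ball $N\ni\kappa^0$ that misses the origin and all these sets $P=0$. Let $\tilde Z$ be the preimage of $Z$ in $\C^m\times N$.

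\emph{Step 2: continuation.}
An element $F\in\mathcal K$ defines a germ at $(t^0,\kappa^0)$. This germ continues along all paths in $(\C^m\times N)\setminus\tilde Z$, and every branch is constant along \eqref{flow}.

Outside a set of codimension two, $\tilde Z$ is smooth and transversal to the flow. Near such a point there are coordinates in which $\tilde Z=\{s=0\}$ and the vector field is $\partial_s$. Each branch is independent of $s$, so it is single-valued and holomorphic across $\tilde Z$.

The complement of an analytic set of codimension two in $\C^m\times N$ is simply connected. By the monodromy theorem and Hartogs' theorem, $F$ extends to a holomorphic function $F(t,\kappa)$ on $\C^m\times N$.

For $\lambda\in\Gamma^m$, the germ of $F(t+\lambda,\kappa)$ at $(t^0,\kappa^0)$ is the continuation of $F$ along a loop in $\PP^*\setminus\Sigma$. It therefore belongs to $\mathcal K$. So $\Gamma^m$ acts on $\mathcal K$ by commuting operators.

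\emph{Step 3: independence of $t$.}
Let $\mathcal K_0\subset\mathcal K$ consist of the functions independent of $t$. By Proposition \ref{p-kappa} they are polynomials in the $G_k$. In particular, they are even in each $\kappa_i$.

Suppose that $\mathcal K\ne\mathcal K_0$. A common eigenvector of $\Gamma^m$ in $\mathcal K/\mathcal K_0$ gives $F\notin\mathcal K_0$ with
\[
F(t+\lambda,\kappa)=\varepsilon(\lambda)F(t,\kappa)+f_\lambda(\kappa),\qquad f_\lambda\in\mathcal K_0 .
\]
The derivatives $\partial F/\partial t_j$ are entire in $t$ and have the constant multipliers $\varepsilon(\lambda)$.

A nonzero entire function with constant multipliers has no zeros, because its divisor on $E^m$ is effective with zero Chern class. Its logarithmic derivatives are then holomorphic and periodic, hence constant. So
\[
\frac{\partial F}{\partial t_j}=a_j(\kappa)\,e^{(\xi,t)},\qquad a=(a_1,\dots,a_m)\not\equiv0 .
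\]
The vector $\xi$ is determined by $\varepsilon$, so it does not depend on $j$ or $\kappa$.

Conservation of $F$ gives $(a,\kappa)=0$, and symmetry of second derivatives gives $a_i\xi_j=a_j\xi_i$. If $\xi\ne0$, these relations imply $(\xi,\kappa)=0$ on an open set, which is impossible.

Hence $\xi=0$, $\varepsilon=1$ and $f_\lambda=(a,\lambda)$. Taking $\lambda$ along the coordinate axes shows that every $a_j$ lies in $\mathcal K_0$. In the identity $\sum a_j\kappa_j=0$, only the $j$-th term is then odd in $\kappa_j$. So $a=0$, a contradiction.
\end{proof}

\begin{proof}[End of the proof of the Theorem]
Let $F$ be a real or complex integral of $H$ that is polynomial in $p$, with smooth coefficients on a connected open set $\Omega\subset\mathbb S^m$. Its leading part $F_d$ commutes with $G$. By Propositions \ref{p-nondeg} and \ref{p-kill}, on each component of $\Omega\setminus\Sigma$ we have $F_d=P(G_1,\dots,G_m)$ for a weighted homogeneous polynomial $P$.

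Only finitely many components meet a small ball. If two of them have a common boundary point in $\Omega$, the Taylor series of $F_d$ at that point shows that their polynomials agree. Since $\Omega$ is connected, a single $P$ serves on all of it. The integral $F-P(H_1,\dots,H_m)$ has degree less than $d$, and induction shows that $F$ is a polynomial in the $H_k$.

The $G_k$ are algebraically independent, so an integral of degree less than $2m$ is a polynomial in $H_1,\dots,H_{m-1}$ only. This proves statement 3.

In particular, all polynomial integrals of $H$ commute. Since $H$ and the $G_k$ are real, we may replace each $H_k$ by its real part. Together with Proposition \ref{p-int}, this proves statement 1. Statements 2 and 4 follow from Propositions \ref{p-nondeg} and \ref{p-two}.
\end{proof}

\section{Conclusion}

The two quartic systems obtained from the Veselova problem in \cite{ts17} are the case $m=2$, with zero couplings, of an integrable family on $T^*\mathbb S^m$ that exists in every dimension. The family is given explicitly by \eqref{theta} and \eqref{ham}. For all values of the five couplings, its algebra of polynomial integrals is freely generated in degrees $2,4,\dots,2m$. In particular, these systems admit no St\"ackel separation of variables on the sphere, even locally.

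We have not classified all integrable potentials for these kinetic energies. For example, the potential cubic in $(x,Ax)$ found in \cite{ts22} does not belong to the family \eqref{ham2}, and we do not know whether it has a multidimensional analogue.

\end{document}
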